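\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}

\title[Self-testing in the smallest Bell scenarios]{Rigid flags and self-testing in the smallest Bell scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
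Self-testing certifies an entangled state from measurement statistics alone. Four binary measurements per party are known to suffice for the maximally entangled state of any dimension (see \cite{MPS} and \cite{Vol}). In this paper, we show that three binary measurements suffice, and that two ternary measurements also suffice. Thus every Bell scenario with $n\geq2$ measurements and $m\geq2$ outcomes, other than the CHSH scenario, contains self-tests for all maximally entangled states.

Our tests come from rigid configurations of flags. Using slope stability, we prove that they are robust, with an error polynomial in the local dimension $d$. The same argument gives an effective bound for the tests of Man\v{c}inska, Prakash and Schafhauser. For five or more measurements, it determines their noise threshold to be $d^{-4}$ up to logarithmic factors.
\end{abstract}

\maketitle
\tableofcontents

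\section{Introduction}

The notion of self-testing is due to Mayers and Yao \cite{MY}. It grew out of the observation that a maximal violation of the CHSH inequality determines the state and the measurements that produce it (see \cite{SW}). It has since become a basic tool in device-independent cryptography (\cite{SB}), in delegated computation (\cite{RUV}) and in complexity theory (\cite{JNVWY}).

The most important states in these applications are the maximally entangled states
$$\Phi_d=\frac1{\sqrt d}\sum_{j=1}^d e_j\otimes e_j\in\C^d\otimes\C^d.$$
The purpose of this paper is to determine how few measurements and outcomes are needed to self-test them.

We begin with the definitions. A \emph{Bell scenario} $(m_1,\dots,m_k;m'_1,\dots,m'_l)$ lists the numbers of outcomes of the measurements of two parties, Alice and Bob. In the \emph{$(n,m)$-scenario}, each party has $n$ measurements with $m$ outcomes. A \emph{strategy} consists of a unit vector $\psi\in H_A\otimes H_B$ and POVMs $\{A_{xa}\}_a$ on $H_A$ and $\{B_{yb}\}_b$ on $H_B$, where $H_A$ and $H_B$ are separable Hilbert spaces. Its \emph{correlation} is
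$$p(a,b|x,y)=\langle\psi,(A_{xa}\otimes B_{yb})\psi\rangle.$$
The distance between two correlations is $\max_{x,y}\sum_{a,b}|p(a,b|x,y)-p'(a,b|x,y)|$.

\begin{definition}\label{def:close}
Let $\widetilde S=(\Phi_d,\widetilde A,\widetilde B)$ be a strategy. A strategy $(\psi,A,B)$ is \emph{$\varepsilon$-close} to $\widetilde S$ if there are isometries $V_A\colon H_A\to\C^d\otimes K_A$ and $V_B\colon H_B\to\C^d\otimes K_B$, and a unit vector $\kappa\in K_A\otimes K_B$, such that
$$\big\|(V_A\otimes V_B)(A_{xa}\otimes B_{yb})\psi-(\widetilde A_{xa}\otimes\widetilde B_{yb})\Phi_d\otimes\kappa\big\|\leq\varepsilon$$
for all $x,y,a,b$, and the same holds when the operators of one or both parties are replaced by the identity.

We say that $\Phi_d$ \emph{can be self-tested} in a scenario if there is such an $\widetilde S$ in that scenario for which every strategy with the same correlation is $0$-close to $\widetilde S$.
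\end{definition}

If the number of outcomes may grow with $d$, a few measurements are enough. This was shown by Yang and Navascu\'es \cite{YN} and by Coladangelo, Goh and Scarani \cite{CGS}, and Sarkar, Saha, Kaniewski and Augusiak \cite{SSKA} self-tested $\Phi_d$ in the $(2,d)$-scenario. Fu \cite{Fu} found the first fixed scenario which works for infinitely many $d$. Man\v{c}inska, Prakash and Schafhauser \cite{MPS} treated all odd $d$ in the $(4,2)$-scenario, and Vol\v{c}i\v{c} \cite{Vol} extended this to all $d$. In the other direction, Jordan's lemma confines the CHSH scenario $(2,2)$ to qubits.

To the best of our knowledge, no fixed scenario with two or three measurements per party was known to work for all $d$. Our first result settles all the remaining pairs $(n,m)$.

\begin{theorem}\label{thm:classification}
Let $n,m\geq2$ and $d\geq3$. The state $\Phi_d$ can be self-tested in the $(n,m)$-scenario if and only if $(n,m)\neq(2,2)$.
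\end{theorem}

The existence statement is a consequence of the following quantitative result.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ with the following property. For every $d\geq2$ and each of the scenarios
$$(2,2,2;\,2,2,2),\qquad(3,3;\,3,3),\qquad(2,4;\,2,4),\qquad(2,3;\,2,6),$$
there is a projective strategy $\widetilde S$ with state $\Phi_d$ such that every strategy whose correlation is within $\eta$ of that of $\widetilde S$ is $Cd^{3/2}\eta^{1/8}$-close to $\widetilde S$.
\end{theorem}

\begin{remark}
The four scenarios correspond to the Euclidean diagrams $\widetilde D_4,\widetilde E_6,\widetilde E_7,\widetilde E_8$. The correlations for the first one are written out in Example \ref{ex:four}. In the last one, Alice has one binary and one ternary measurement. For $d\geq3$ she cannot have less, whatever Bob has (see Proposition \ref{prop:jordan}).
\end{remark}

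The tests in \cite{MPS} and \cite{Vol} measure projections whose sum is a scalar. Such projections were studied by Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS}, and they were used to construct correlations by Dykema, Paulsen and Prakash \cite{DPP}. Let us recall the family in \cite{MPS}. For $n\geq4$, put
\begin{equation}\label{eq:recursion}
(b_0,d_0)=(0,1),\qquad(b_{k+1},d_{k+1})=\big(nd_k-b_k,\ (n-1)d_k-b_k\big).
\end{equation}
By \cite{KRS}, there is a unique irreducible $n$-tuple of projections with sum $b_k/d_k$, up to unitary equivalence, and it acts on $\C^{d_k}$. Let $S_{n,k}$ be the strategy in which Alice measures these projections on $\Phi_{d_k}$ and Bob measures their transposes.

Robustness of these tests is proved in \cite{MPS} by a compactness argument, which gives no bound on the admissible noise. Our method supplies one.

\begin{theorem}\label{thm:noise}
For each $n\geq4$, there are constants $C_n,c_n>0$ such that the following hold.
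\begin{enumerate}
\item Let $Q_1,\dots,Q_n$ be an irreducible tuple of projections on $\C^d$ with scalar sum. Suppose that their ranks satisfy
$$0<r_i<d,\qquad d^2-\sum_ir_i(d-r_i)=1,\qquad\gcd\Big(d,\sum_ir_i\Big)=1.$$
Let $\widetilde S$ be the strategy which measures the $Q_i$ and their transposes on $\Phi_d$. Every strategy whose correlation is within $\eta$ of that of $\widetilde S$ is $C_nd\sqrt{\log d}\,\eta^{1/4}$-close to $\widetilde S$. This applies to $S_{n,k}$ for all $k\geq1$.
\item If $n\geq5$ and $k\geq1$, there is a strategy whose correlation is within $C_nd_k^{-4}$ of that of $S_{n,k}$, but which is not $c_n$-close to $S_{n,k}$.
\end{enumerate}
\end{theorem}

Thus, for $n\geq5$, the noise threshold of $S_{n,k}$ lies between constant multiples of $d_k^{-4}(\log d_k)^{-2}$ and $d_k^{-4}$.

Two ideas enter the proofs. The first is that a linear relation among $s$ observables can be tested with only $s-1$ measurements per party. The parties share $s-2$ of the observables, and each of them measures one of the other two. The second is to regard a tuple of projective measurements as a vector space with several flags. An Euler characteristic then produces exact flag-preserving maps from the ideal strategy to a noisy one. Slope stability shows that almost all of these maps can be combined into an injection, and a Chern--Weil inequality converts the injection into an approximate isometry.

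\subsection*{Outline of the paper}
In \S\ref{sec:flags}, we recall slope stability for systems of flags and construct the ideal measurements. In \S\ref{sec:almost}, we prove a spectral gap estimate and a stability theorem for approximate solutions in finite dimension. In \S\ref{sec:selftest}, we pass to arbitrary strategies and prove Theorems \ref{thm:classification}, \ref{thm:small} and \ref{thm:noise}(1). In \S\ref{sec:final}, we prove Theorem \ref{thm:noise}(2) and discuss the scenarios which remain.

\subsection*{Notation and Conventions}
Vector spaces are complex, and projections are orthogonal. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Traces are not normalized, and $\Tr_d$ is the partial trace over a tensor factor $\C^d$. A subspace and the projection onto it are sometimes denoted by the same letter. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $s$, on $\max_im_i$, and on a positive lower bound for the number $g$ in \eqref{eq:gap}. In particular, they do not otherwise depend on $d$.

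\section{Systems of flags and slope stability}\label{sec:flags}

The material in this section is essentially standard. We arrange it in the form needed later.

\subsection{Systems of flags}
Fix integers $s\geq3$ and $m_1,\dots,m_s\geq1$.

\begin{definition}
A \emph{system} is a finite-dimensional vector space $H$ with flags
$$0=F_{i0}\subseteq F_{i1}\subseteq\dots\subseteq F_{im_i}=H,\qquad1\leq i\leq s.$$
Its \emph{multiplicities} are $n_{ia}(H)=\dim F_{ia}/F_{i,a-1}$. A \emph{morphism} is a linear map which preserves all the flags. A \emph{Hermitian system} is a system with an inner product.
\end{definition}

A Hermitian system is the same as an $s$-tuple of projective measurements $\{P_{ia}\}_a$, where $P_{ia}=F_{ia}-F_{i,a-1}$. For an operator $Y$ on it, we put
$$\partial(Y)=\sum_{i,a}\|[Y,P_{ia}]\|_2^2.$$
A subspace of a system always carries the flags obtained by intersection.

For systems $H,H'$, let $L$ be the space of linear maps $H\to H'$, and let $L_i\subseteq L$ consist of the maps which preserve the $i$-th flag. The kernel of $L\to\bigoplus_iL/L_i$ is the space $\Hom(H,H')$ of morphisms. We denote its cokernel by $\Ext(H,H')$. Counting dimensions gives
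\begin{equation}\label{eq:euler}
\begin{split}
\chi(H,H')&\coloneqq\dim\Hom(H,H')-\dim\Ext(H,H')\\
&=\dim H\dim H'-\sum_i\sum_{a<b}n_{ia}(H)n_{ib}(H').
\end{split}
\end{equation}
If $K\subseteq H$, restriction of linear maps to $K$ is surjective and respects the subspaces $L_i$. Hence
\begin{equation}\label{eq:hereditary}
\Ext(H,H')=0\quad\Longrightarrow\quad\Ext(K,H')=0.
\end{equation}

\subsection{Degrees and balanced systems}
Fix an integer $d\geq2$ and positive integers $r_{ia}$ with $\sum_ar_{ia}=d$ for every $i$. Define weights
$$w_{ia}=\frac1d\Big(\sum_{b>a}r_{ib}-\sum_{b<a}r_{ib}\Big)\in[-1,1].$$
They decrease with $a$. For $a<m_i$, we put
\begin{equation}\label{eq:gap}
c_{ia}=w_{ia}-w_{i,a+1}=\frac{r_{ia}+r_{i,a+1}}d,\qquad g=\min_{i,a}c_{ia}>0.
\end{equation}
With $\alpha=-\sum_iw_{im_i}$, the \emph{degree} of a system is
$$\deg H=\sum_{i,a}w_{ia}n_{ia}(H)=\sum_i\sum_{a<m_i}c_{ia}\dim F_{ia}-\alpha\dim H.$$
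The second expression shows that every morphism $f\colon H\to H'$ satisfies
\begin{equation}\label{eq:subadditive}
\deg H\leq\deg\ker f+\deg\operatorname{im}f.
\end{equation}
If $Q$ is a system with multiplicities $r_{ia}$, then \eqref{eq:euler} gives
\begin{equation}\label{eq:antisym}
d\cdot\deg H=\chi(Q,H)-\chi(H,Q).
\end{equation}
In particular, $\deg Q=0$.

\begin{definition}
The \emph{moment} of a Hermitian system $H$ is the operator
$$E_H=\sum_{i,a}w_{ia}P_{ia}=\sum_i\sum_{a<m_i}c_{ia}F_{ia}-\alpha.$$
We call $H$ \emph{balanced} if $E_H=0$.
\end{definition}

Note that $\Tr E_H=\deg H$. The next lemma is the analogue for flags of the Chern--Weil formula for the degree of a subbundle (see \cite{Kob}).

\begin{lemma}\label{lem:CW}
Let $U$ be a subspace of a Hermitian system $H$, and let $e$ be the projection onto $U$. Then
$$\deg U+\frac g8\,\partial(e)\leq\Tr(eE_H)\leq\|E_H\|_1.$$
\end{lemma}

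\begin{proof}
Let $F$ be one of the $F_{ia}$. The eigenvalue $1$ of $eFe$ has multiplicity $\dim(U\cap F)$, and all eigenvalues lie in $[0,1]$. Therefore
$$\Tr(eF)-\dim(U\cap F)\geq\Tr\big(eFe-(eFe)^2\big)=\tfrac12\|[e,F]\|_2^2.$$
Multiply by $c_{ia}$ and sum. Since $\partial(e)\leq4\sum_{i,a}\|[e,F_{ia}]\|_2^2$, the first inequality follows. The second is clear.
\end{proof}

\begin{corollary}\label{cor:intertwine}
A morphism between balanced systems intertwines their projections $P_{ia}$.
\end{corollary}

\begin{proof}
The graph of the morphism is isomorphic to its source, so it has degree $0$. By Lemma \ref{lem:CW}, it is invariant under the projections of the direct sum.
\end{proof}

\subsection{Rigid systems}

\begin{definition}
A system $Q$ is \emph{rigid} if $\Hom(Q,Q)=\C$ and $\chi(Q,Q)=1$. In this case $\Ext(Q,Q)=0$.
\end{definition}

We use the following form of the Kempf--Ness theorem (see \cite{Tot} and \cite{Kly}): a system of degree $0$ whose nonzero proper subspaces have negative degree admits an inner product for which it is balanced. The verification of this hypothesis below follows Schofield \cite{Sch}.

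\begin{prop}\label{prop:balanced}
A rigid system $Q$ with multiplicities $r_{ia}$ admits a balanced inner product. Any two balanced rigid systems with these multiplicities are unitarily equivalent.
\end{prop}

\begin{proof}
Let $0\neq K\subsetneq Q$. Then $\Hom(Q,K)=0$, so $\chi(Q,K)\leq0$. By \eqref{eq:hereditary}, we have $\chi(K,Q)=\dim\Hom(K,Q)\geq1$. Hence $\deg K<0$ by \eqref{eq:antisym}, and the first statement follows.

If $Q,Q'$ are balanced and rigid, their projections act irreducibly, because an operator commuting with them is a morphism. Since $\chi(Q,Q')=1$, there is a nonzero morphism $Q\to Q'$. It is a multiple of a unitary intertwiner, by Corollary \ref{cor:intertwine} and Schur's lemma.
\end{proof}

To find rigid systems, we use the following result (see \cite{DR}). For an acyclic quiver of Euclidean type, every positive vector with Tits form $1$ and nonzero defect is the dimension vector of a representation whose endomorphisms are scalars.

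\begin{prop}\label{prop:existence}
Let $(m_1,\dots,m_s)$ be one of
$$(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).$$
For every $d\geq2$, there is a rigid system of dimension $d$ whose $i$-th flag has at most $m_i$ steps, whose multiplicities are positive, and for which $g\geq1/6$.
\end{prop}

\begin{proof}
For each $i$, let $r_{i1}\leq\dots\leq r_{im_i}$ be the integers with sum $d$ which differ by at most $1$. If every $m_i$ divides $d$, decrease $r_{s1}$ by $1$ and increase $r_{sm_s}$ by $1$. Zeros are allowed for the moment.

Consider the star-shaped quiver with arms of lengths $m_i-1$ and arrows pointing to the centre. It is of Euclidean type. Put $d$ at the centre and the partial sums of the $r_{ia}$ along the $i$-th arm. The Euler form of the quiver is given by \eqref{eq:euler}. Since $\sum_i1/m_i=s-2$, the Tits form of our vector is
$$d^2-\sum_i\sum_{a<b}r_{ia}r_{ib}=\frac12\sum_{i,a}\Big(r_{ia}-\frac d{m_i}\Big)^2.$$
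This equals $1$ in the modified case. Otherwise it equals $\frac12\sum_i\rho_i(m_i-\rho_i)/m_i$, where $\rho_i$ is the remainder of $d$ modulo $m_i$. The possible values of the last sum are
$$4\cdot\tfrac12;\qquad3\cdot\tfrac23;\qquad\tfrac12+\tfrac34+\tfrac34,\ \ 0+1+1;\qquad\tfrac12+\tfrac23+\tfrac56,\ \ 0+\tfrac23+\tfrac43,\ \ \tfrac12+0+\tfrac32,$$
and each of them is $2$. The defect is a nonzero multiple of $\sum_{i,a}(m_i+1-2a)r_{ia}/m_i$. This number is negative, because the sequences $(r_{ia})_a$ are nondecreasing and not all constant.

We obtain a representation with scalar endomorphisms. Its maps are injective, since a nonzero kernel would give a direct summand supported on an arm. It is therefore a rigid system. Deleting repeated terms from its flags changes neither $\Hom$ nor $\chi$. The remaining multiplicities are at least $\max(1,d/6-1)\geq d/12$, so $g\geq1/6$.
\end{proof}

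\begin{example}\label{ex:four}
For the type $(2,2,2,2)$, we obtain projections $Q_1,\dots,Q_4$ on $\C^d$. If $d$ is odd, they have rank $(d-1)/2$ and sum $2-2/d$. If $d$ is even, they have ranks $\frac d2,\frac d2,\frac d2,\frac d2-1$ and sum $2-1/d$. These are the tuples used in \cite{MPS} and \cite{Vol}, respectively. By Proposition \ref{prop:balanced}, the numbers $\Tr(Q_iQ_j)$ are unchanged by permuting projections of equal rank. Multiplying the sum by $Q_i$ and taking traces, we get for $i<j$
$$\frac1d\Tr(Q_iQ_j)=\begin{cases}\dfrac{d^2-1}{6d^2},&\text{if $d$ is even and $j\leq3$};\\[8pt]\dfrac{(d-1)(d-2)}{6d^2},&\text{otherwise}.\end{cases}$$
In the first scenario of Theorem \ref{thm:small}, Alice will measure $Q_1,Q_2,Q_3$, and Bob will measure the transposes of $Q_1,Q_2,Q_4$. The ranks and the numbers above determine this correlation.
\end{example}

\section{Almost balanced systems}\label{sec:almost}

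In this section and the next, $Q=\C^d$ is a balanced rigid system with multiplicities $r_{ia}$ and projections $Q_{ia}$.

\subsection{The evaluation map}
The following lemma is the main use of rigidity.

\begin{lemma}\label{lem:evaluation}
For every Hermitian system $H$, there is a subspace $W\subseteq\Hom(Q,H)$ of codimension at most $d\|E_H\|_1$ such that the evaluation map $Q\otimes W\to H$ is injective.
\end{lemma}

\begin{proof}
Put $W_0=\Hom(Q,H)$. Let $K$ and $I$ be the kernel and the image of $Q\otimes W_0\to H$. A morphism $Q\to K$ has the form $v\mapsto v\otimes f$ for some $f\in W_0$, and evaluation shows that $f=0$. Thus $\chi(Q,K)\leq0$. Moreover, $\Ext(K,Q)=0$ by \eqref{eq:hereditary}. Using \eqref{eq:antisym}, \eqref{eq:subadditive} and Lemma \ref{lem:CW} in turn, we get
$$\dim\Hom(K,Q)=\chi(K,Q)\leq-d\cdot\deg K\leq d\cdot\deg I\leq d\|E_H\|_1.$$

Consider the map $W_0^*\to\Hom(K,Q)$ given by $\lambda\mapsto(1\otimes\lambda)|_K$, and let $W_1\subseteq W_0$ be the annihilator of its kernel. Then $\dim W_1\leq\dim\Hom(K,Q)$ and $K\subseteq Q\otimes W_1$. Any complement $W$ of $W_1$ has the required properties.
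\end{proof}

\subsection{A spectral gap}
We first record a rounding lemma in the trace norm.

\begin{lemma}\label{lem:round}
Let $P_1,\dots,P_m$ be a projective measurement on a Hilbert space, and let $e$ be a projection of finite rank. There is a projective measurement $P'_1,\dots,P'_m$ on the range of $e$ such that
$$\sum_a\|eP_ae-P'_a\|_1\lesssim\sum_a\|[e,P_a]\|_2^2,$$
with a constant depending only on $m$.
\end{lemma}

\begin{proof}
Let $\beta$ be the sum on the right. Put $N=\sum_aaP_a$, and regard $N'=eNe$ as an operator on the range of $e$. For $k\geq1$,
$$eN^ke=(eN^{k-1}e)N'+eN^{k-1}(1-e)\cdot(1-e)Ne.$$
For $k\leq m$, the last term is a product of two operators of Hilbert--Schmidt norm $O(\sqrt\beta)$. By induction, $\|e\varphi(N)e-\varphi(N')\|_1=O(\beta)$ for each fixed polynomial $\varphi$ of degree at most $m$.

Apply this to $\pi(x)=\prod_{a=1}^m(x-a)$ and to the Lagrange polynomials $\ell_a$ with nodes $1,\dots,m$. We get $\|\pi(N')\|_1=O(\beta)$ and $\|eP_ae-\ell_a(N')\|_1=O(\beta)$. Let $1_a$ be the indicator function of $[a-\frac12,a+\frac12)$. We have $|1_a-\ell_a|\lesssim|\pi|$ on $[1,m]$, which contains the spectrum of $N'$. So we can take $P'_a=1_a(N')$.
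\end{proof}

Let $\Lambda$ be the least number, at least $d^2$, such that $\|Y\|_2^2\leq\Lambda\,\partial(Y)$ for every traceless operator $Y$ on $Q$. Applying this to matrix entries, we obtain
\begin{equation}\label{eq:poincare}
\big\|Y-1\otimes d^{-1}\Tr_dY\big\|_2^2\leq\Lambda\sum_{i,a}\|[Y,Q_{ia}\otimes1]\|_2^2
\end{equation}
for every Hilbert space $W$ and every Hilbert--Schmidt operator $Y$ on $Q\otimes W$.

\begin{prop}\label{prop:gap}
We have $\Lambda\lesssim d^3$. If all $m_i=2$ and $\sum_ir_{i1}$ is coprime to $d$, then $\Lambda\lesssim d^2\log d$.
\end{prop}

\begin{proof}
Let $e$ be a projection on $Q$ of rank $0<k<d$. We claim that
\begin{equation}\label{eq:cut}
\partial(e)\gtrsim1/d.
\end{equation}
Lemma \ref{lem:round} makes the ranges of $e$ and $1-e$ into Hermitian systems $H_1,H_2$. Since $E_Q=0$, their moments have trace norm $O(\partial(e))$. Also
$$|n_{ia}(H_1)+n_{ia}(H_2)-r_{ia}|\lesssim\partial(e).$$
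If one of these integers is nonzero, the claim holds. Otherwise $\chi(Q,H_1)+\chi(Q,H_2)=1$, so $\Hom(Q,H_j)\neq0$ for some $j$. As $\dim H_j<d$, the subspace $W$ in Lemma \ref{lem:evaluation} is zero. Hence $1\leq d\|E_{H_j}\|_1$, which proves \eqref{eq:cut}.

Now suppose that all $m_i=2$, so that $\sum_iQ_{i1}=\alpha=\sum_ir_{i1}/d$. A number $z\in[0,1]$ is within $2z(1-z)$ of an integer. Therefore $\Tr(eQ_{i1}e)$ is within $\|[e,Q_{i1}]\|_2^2$ of an integer. Summing over $i$ gives
\begin{equation}\label{eq:cut2}
\partial(e)\geq\operatorname{dist}(k\alpha,\mathbb Z).
\end{equation}

It suffices to estimate a traceless Hermitian operator $Y$, since both $\|\cdot\|_2^2$ and $\partial$ are additive over real and imaginary parts. Let $y_1\geq\dots\geq y_d$ be its eigenvalues, and let $e_k$ project onto the first $k$ vectors of a corresponding orthonormal eigenbasis. For $j<l$, we have $(y_j-y_l)^2\geq\sum_{j\leq k<l}(y_k-y_{k+1})^2$. Thus
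$$\partial(Y)\geq\sum_{k=1}^{d-1}(y_k-y_{k+1})^2\,\partial(e_k).$$
By the Cauchy--Schwarz inequality,
$$\|Y\|_2^2\leq d(y_1-y_d)^2\leq d\,\partial(Y)\sum_{k=1}^{d-1}\frac1{\partial(e_k)}.$$
The last sum is $O(d^2)$ by \eqref{eq:cut}. In the coprime binary case, $k\alpha$ runs through the nonzero multiples of $1/d$ modulo $\mathbb Z$, so the sum is $O(d\log d)$ by \eqref{eq:cut2}.
\end{proof}

\subsection{A stability theorem}
The first estimate in the next theorem contains no power of $d$. This will allow us to apply the spectral gap to the entangled state without further loss.

\begin{theorem}\label{thm:stability}
For every Hermitian system $H$, there are a finite-dimensional Hilbert space $W$ and a contraction $T\colon H\to Q\otimes W$ such that
\begin{align*}
\sum_{i,a}\|TP_{ia}-(Q_{ia}\otimes1)T\|_2^2&\lesssim\|E_H\|_1,\\
\Tr(1-T^*T)&\leq\dim H-d\,\chi(Q,H)+O(\Lambda\|E_H\|_1).
\end{align*}
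\end{theorem}

\begin{proof}
Take $W$ and the injective morphism $f\colon Q\otimes W\to H$ from Lemma \ref{lem:evaluation}. Then
\begin{equation}\label{eq:dimW}
\dim W\geq\chi(Q,H)-d\|E_H\|_1.
\end{equation}
If $W=0$, take $T=0$. Otherwise choose an inner product on $W$, and consider the function
$$h\longmapsto\log\det(1\otimes h+f^*f)-\frac d2\log\det h$$
on the positive definite operators on $W$. We have $f^*f\geq c$ for some $c>0$. So the function is at least $d\sum_j\log(h_j^{1/2}+ch_j^{-1/2})$, where the $h_j$ are the eigenvalues of $h$. It therefore attains a minimum, at which
$$\Tr_d\,(1\otimes h+f^*f)^{-1}=\frac d2\,h^{-1}.$$
Replace $f$ by the morphism $f(1\otimes h^{-1/2})$. Then $G=(1+f^*f)^{-1}$ satisfies $\Tr_d(2G-1)=0$.

The graph of $f$ is a subspace of degree $0$ of $(Q\otimes W)\oplus H$, and the projection onto it is
$$e=\begin{pmatrix}G&Gf^*\\fG&fGf^*\end{pmatrix}.$$
The moment of the direct sum is $0\oplus E_H$, so Lemma \ref{lem:CW} gives $\partial(e)\lesssim\|E_H\|_1$. Put $T=2Gf^*$. The upper right blocks of the commutators give the first estimate. The upper left blocks, together with \eqref{eq:poincare}, give $\|2G-1\|_2^2\lesssim\Lambda\|E_H\|_1$.

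Finally, $TT^*=4G(1-G)=1-(2G-1)^2$. Hence $T$ is a contraction, and
$$\Tr(1-T^*T)=\dim H-d\dim W+\|2G-1\|_2^2.$$
The second estimate follows from \eqref{eq:dimW} and $\Lambda\geq d^2$.
\end{proof}

\section{Self-testing with rigid systems}\label{sec:selftest}

We associate two strategies with $Q$. Both have the state $\Phi_d$. On the question $i$, Alice measures $\{Q_{ia}\}_a$ and Bob measures $\{Q_{ia}^T\}_a$, so that
$$p(a,b|i,j)=\frac1d\Tr(Q_{ia}Q_{jb}).$$

\begin{definition}
In the \emph{full strategy}, both parties have the questions $1,\dots,s$. In the \emph{short strategy}, Alice has the questions $1,\dots,s-2,s-1$, and Bob has the questions $1,\dots,s-2,s$.
\end{definition}

\begin{theorem}\label{thm:general}
Let $\widetilde S$ be the full or the short strategy of $Q$, and let $S$ be a strategy whose correlation is within $\eta$ of that of $\widetilde S$. Put $\delta=\eta^{1/2}$ in the full case and $\delta=\eta^{1/4}$ in the short case. Then $S$ is $O(\sqrt{\Lambda\delta})$-close to $\widetilde S$.
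\end{theorem}

\textbf{Set-up}: We may assume that $\eta\leq1$. Until the last step of the proof, we also assume that $S=(\psi,A,B)$ is projective. After enlarging the two Hilbert spaces, we identify both with a space $\mathcal H$ with an orthonormal basis in which $\psi=\sum_j\sigma_je_j\otimes e_j$ and $\sigma_j\geq0$. We regard vectors in $\mathcal H\otimes\mathcal H$ as Hilbert--Schmidt operators. Then $\psi$ becomes $\sigma=\operatorname{diag}(\sigma_j)$, and $(A\otimes B)\psi$ becomes $A\sigma B^T$.

Define $P_{ia}=A_{ia}$ for each question $i$ of Alice. In the short case, define also $P_{sa}=B_{sa}^T$. In both cases, we now have $s$ projective measurements on $\mathcal H$. We put
$$X_i=\sum_aw_{ia}P_{ia},\qquad E=\sum_{i=1}^sX_i,$$
and we define $\partial$ by means of the $P_{ia}$ as before.

\subsection{From correlations to approximate relations}
The following inequality is a variant of one due to Araki and Yamagami \cite{AY}.

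\begin{lemma}\label{lem:AY}
For bounded Hermitian operators $X,Y$ on $\mathcal H$, we have
$$\|[X,\sigma]\|_2^2+\|[Y,\sigma]\|_2^2\leq2\|X\sigma-\sigma Y\|_2^2.$$
\end{lemma}

\begin{proof}
With $x=X_{jk}$ and $y=Y_{jk}$, the entries $(j,k)$ and $(k,j)$ of $X\sigma-\sigma Y$ satisfy
$$|x\sigma_k-y\sigma_j|^2+|x\sigma_j-y\sigma_k|^2=(|x|^2+|y|^2)(\sigma_j-\sigma_k)^2+2\sigma_j\sigma_k|x-y|^2.$$
Sum over $j$ and $k$.
\end{proof}

The next lemma is where one measurement per party is saved.

\begin{lemma}\label{lem:relations}
For all $i,a$, and for each question $j$ and outcome $b$ of Bob, the numbers
$$\|[P_{ia},\sigma]\|_2,\quad\|E\sigma\|_2,\quad\Big|\Tr(P_{ia}\sigma^2)-\frac{r_{ia}}d\Big|,\quad\|[B_{jb}^T,\sigma]\|_2,\quad\|\sigma(B_{jb}^T-P_{jb})\|_2$$
are $O(\delta)$.
\end{lemma}

\begin{proof}
The third number is the error in a marginal probability, so it is at most $\eta$. If both parties have the question $i$, then $\sum_a\|P_{ia}\sigma-\sigma B_{ia}^T\|_2^2$ is twice the probability that they answer it differently. Thus
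\begin{equation}\label{eq:sync}
\|P_{ia}\sigma-\sigma B_{ia}^T\|_2\lesssim\sqrt\eta.
\end{equation}
By Lemma \ref{lem:AY}, the first, fourth and fifth numbers are $O(\sqrt\eta)$ for the shared questions.

Let $X$ be the sum of the $X_i$ over the shared questions, and let $Y$ be the sum of the operators $\sum_aw_{ia}B_{ia}^T$ over the same questions. By \eqref{eq:sync}, we have $\|X\sigma-\sigma Y\|_2\lesssim\sqrt\eta$.

In the full case, $X=E$. The inner product $\langle X\sigma,\sigma Y\rangle$ is a linear function of the correlation with bounded coefficients, and it vanishes for $\widetilde S$. Hence
$$\|E\sigma\|_2^2\leq\|X\sigma-\sigma Y\|_2^2+2\langle X\sigma,\sigma Y\rangle\lesssim\eta,$$
and we are done.

In the short case, consider
$$R=X\sigma+X_{s-1}\sigma+\sigma X_s.$$
Expand $\|R\|_2^2$, and replace one factor $X\sigma$ by $\sigma Y$ in the terms $\langle X\sigma,X\sigma\rangle$ and $\langle X_{s-1}\sigma,X\sigma\rangle$. This gives $\|R\|_2^2=\beta+O(\sqrt\eta)$, where
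\begin{align*}
\beta={}&\langle X\sigma,\sigma Y\rangle+\Tr(X_{s-1}^2\sigma^2)+\Tr(X_s^2\sigma^2)\\
&+2\langle X_{s-1}\sigma,\sigma Y\rangle+2\langle X\sigma,\sigma X_s\rangle+2\langle X_{s-1}\sigma,\sigma X_s\rangle.
\end{align*}
Each inner product here pairs an operator of Alice with an operator of Bob, and the two traces are combinations of marginal probabilities. So $\beta$ is a linear function of the correlation with bounded coefficients. For $\widetilde S$, we have $X\sigma=\sigma Y$ and $R=0$, hence $\beta=0$. It follows that $|\beta|\lesssim\eta$ for $S$, and therefore $\|R\|_2\lesssim\eta^{1/4}=\delta$.

Apply Lemma \ref{lem:AY} to $X+X_{s-1}$ and $-X_s$. Since $\|[X,\sigma]\|_2\lesssim\sqrt\eta$, we obtain $\|[X_i,\sigma]\|_2\lesssim\delta$ for $i=s-1$ and $i=s$. Distinct weights of the $i$-th flag differ by at least $g$, so
$$\|[X_i,\sigma]\|_2^2=\sum_{a,b}(w_{ia}-w_{ib})^2\|P_{ia}\sigma P_{ib}\|_2^2\geq g^2\max_a\|[P_{ia},\sigma]\|_2^2.$$
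Finally, $E\sigma=R+[X_s,\sigma]$ and $B_{sb}^T=P_{sb}$. This proves the remaining estimates.
\end{proof}

\subsection{Construction of the local isometries}
We cut $\mathcal H$ into blocks on which the Schmidt coefficients are comparable, and apply Theorem \ref{thm:stability} to each block. The averaging over the cuts adapts a device of Connes \cite{Con}, which was applied to almost synchronous correlations by Vidick \cite{Vid}.

\begin{prop}\label{prop:contraction}
There are a separable Hilbert space $\mathcal W$ and a contraction $T\colon\mathcal H\to Q\otimes\mathcal W$ such that, for all $i,a$,
$$\big\|\big(TP_{ia}-(Q_{ia}\otimes1)T\big)\sigma\big\|_2^2\lesssim\delta,\qquad\Tr\big((1-T^*T)\sigma^2\big)\lesssim\Lambda\delta.$$
\end{prop}

\begin{proof}
For $u\in[0,1)$, round each nonzero $\sigma_j$ down to the nearest number $t_l=2^{l+u}$ with $l\in\mathbb Z$. Write the resulting operator as $\sigma^{(u)}=\sum_lt_le_l$, where the projections $e_l$ have finite rank. We have
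\begin{equation}\label{eq:dyadic}
\sigma^{(u)}\leq\sigma\leq2\sigma^{(u)},\qquad\int_0^1(\sigma^{(u)})^2\,du=\Big(\int_0^14^{-v}\,dv\Big)\sigma^2.
\end{equation}

We first estimate $\gamma(u)=\sum_lt_l^2\,\partial(e_l)$. Let $\sigma_j>0$. The set of $u$ for which an index $k$ lies outside the block of $j$ has measure at most
$$\min\big(1,|\log_2(\sigma_k/\sigma_j)|\big)\leq2|\sigma_j-\sigma_k|/\sigma_j.$$
Hence, for each $P=P_{ia}$,
$$\int_0^1\sum_lt_l^2\|[e_l,P]\|_2^2\,du\leq4\sum_{j,k}|P_{jk}|^2\sigma_j|\sigma_j-\sigma_k|\leq4\|\sigma P\|_2\,\|[P,\sigma]\|_2.$$
By Lemma \ref{lem:relations}, we get $\int_0^1\gamma(u)\,du\lesssim\delta$.

Lemma \ref{lem:round} makes the range of $e_l$ into a Hermitian system $H_l$, with projections $P_{ia}^{(l)}$. Its moment satisfies
$$\|E_{H_l}\|_1\leq\|e_l\|_2\|Ee_l\|_2+O(\partial(e_l)).$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:moments}
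\sum_lt_l^2\|E_{H_l}\|_1\leq\|\sigma^{(u)}\|_2\|E\sigma^{(u)}\|_2+O(\gamma(u))\lesssim\delta+\gamma(u).
\end{equation}

To control the Euler characteristics, put
$$Z=1-d^2+d\sum_i\sum_{a<b}r_{ia}P_{ib}.$$
By \eqref{eq:euler} and Lemma \ref{lem:round},
$$\dim H_l-d\,\chi(Q,H_l)=\Tr(Ze_l)+O(d^2\partial(e_l)).$$
By Lemma \ref{lem:relations}, we also have $\Tr(Z\sigma^2)=1-\chi(Q,Q)+O(d^2\delta)=O(d^2\delta)$.

Let $T_l\colon H_l\to Q\otimes W_l$ be given by Theorem \ref{thm:stability}. For a sufficiently large constant $C'$, we obtain
$$0\leq\sum_lt_l^2\Tr(e_l-T_l^*T_l)\leq\Gamma(u)\coloneqq\Tr\big(Z(\sigma^{(u)})^2\big)+C'\Lambda(\delta+\gamma(u)).$$
The identity in \eqref{eq:dyadic} shows that $\int_0^1\Gamma(u)\,du\lesssim\Lambda\delta$. Both $\Gamma$ and $\gamma$ are nonnegative. Averaging $\Gamma+\Lambda\gamma$, we find a value of $u$ with
$$\Gamma(u)\lesssim\Lambda\delta,\qquad\gamma(u)\lesssim\delta.$$

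Fix this $u$. Put $\mathcal W=\bigoplus_lW_l$ and $T=\bigoplus_lT_l$, with $T=0$ on $\ker\sigma$. By \eqref{eq:dyadic}, we have $\Tr((1-T^*T)\sigma^2)\leq4\Gamma(u)$, which is the second estimate. For the first, write
\begin{align*}
\big(TP_{ia}-(Q_{ia}\otimes1)T\big)e_l={}&T(1-e_l)P_{ia}e_l+T_l\big(e_lP_{ia}e_l-P_{ia}^{(l)}\big)\\
&+\big(T_lP_{ia}^{(l)}-(Q_{ia}\otimes1)T_l\big).
\end{align*}
The squared Hilbert--Schmidt norms of the first two terms are $O(\partial(e_l))$. For the second term, we use that $\|Y\|_2^2\leq\|Y\|_1$ for a contraction $Y$. The squared norm of the third term is $O(\|E_{H_l}\|_1)$. Multiply by $t_l^2$, sum over $l$, and use \eqref{eq:dyadic} and \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $\approx$ for equality up to $O(\sqrt{\Lambda\delta})$ in the Hilbert--Schmidt norm. Take $T$ from Proposition \ref{prop:contraction}, and put $\tau=T\sigma T^*$. Consecutive terms of
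$$(Q_{ia}\otimes1)\tau,\qquad TP_{ia}\sigma T^*,\qquad T\sigma P_{ia}T^*,\qquad\tau(Q_{ia}\otimes1)$$
differ by $O(\sqrt\delta)$. By \eqref{eq:poincare}, we have $\tau\approx1\otimes\kappa_0$ for a Hilbert--Schmidt operator $\kappa_0$ on $\mathcal W$.

Choose a unit vector $\xi\in Q$, and define an isometry
$$V\colon\mathcal H\to Q\otimes(\mathcal W\oplus\mathcal H),\qquad Vh=Th\oplus\big(\xi\otimes(1-T^*T)^{1/2}h\big).$$
Then $(V-T)\sigma\approx0$. Let $P=P_{ia}$ and $P'=P_{jb}$. The operator $P\sigma P'$ is within $O(\delta)$ of both $\sigma PP'$ and $PP'\sigma$, so we may replace $V$ by $T$ on either side of it. For questions $i$ of Alice and $j$ of Bob, this gives
\begin{align*}
VA_{ia}\sigma B_{jb}^TV^*&\approx VP\sigma P'V^*\approx TP\sigma P'T^*\\
&\approx(Q_{ia}\otimes1)\,\tau\,(Q_{jb}\otimes1)\approx Q_{ia}Q_{jb}\otimes\kappa_0.
\end{align*}
The same computation applies when one or both measurement operators are replaced by $1$. In particular, $\sqrt d\,\|\kappa_0\|_2=1+O(\sqrt{\Lambda\delta})$, so we may replace $\sqrt d\,\kappa_0$ by an operator $\kappa$ with $\|\kappa\|_2=1$.

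Let $V_A=V$, and let $V_B$ be its complex conjugate. Then $V_A\otimes V_B$ acts by $Y\mapsto VYV^*$. The operator $d^{-1/2}Q_{ia}Q_{jb}\otimes\kappa$ represents the vector $(Q_{ia}\otimes Q_{jb}^T)\Phi_d\otimes\kappa$. This proves the theorem for projective strategies.

For a general strategy $(\psi^0,A^0,B^0)$, Naimark's theorem gives isometries $J_A,J_B$ and projective measurements $A,B$ with $A^0_{ia}=J_A^*A_{ia}J_A$ and $B^0_{jb}=J_B^*B_{jb}J_B$. With $\psi=(J_A\otimes J_B)\psi^0$, the correlation is unchanged, and
$$(J_A\otimes J_B)(A^0_{ia}\otimes B^0_{jb})\psi^0=(J_AJ_A^*\otimes J_BJ_B^*)(A_{ia}\otimes B_{jb})\psi.$$
Each of the two range projections fixes $\psi$. So the right-hand side differs from $(A_{ia}\otimes B_{jb})\psi$ by at most $\|[A_{ia},\sigma]\|_2+\|[B_{jb}^T,\sigma]\|_2=O(\delta)$, and likewise with identity operators. The isometries $V_AJ_A$ and $V_BJ_B$ complete the proof.
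\end{proof}

\subsection{Proofs of the main theorems}

\begin{remark}\label{rem:padding}
A test extends to any larger scenario. We let the extra outcomes have probability zero, and let the extra questions always have the answer $1$. Given a strategy within $\eta$ of the extended correlation, discard the extra questions and merge the extra outcomes with the outcome $1$. The result is within $\eta$ of the original correlation. If $F$ is a sum of effects of one of Alice's measurements whose ideal probabilities vanish, then $\|(F\otimes1)\psi\|^2\leq\langle\psi,(F\otimes1)\psi\rangle\leq\eta$. The same holds for Bob. So the error in Definition \ref{def:close} increases by at most $2\sqrt\eta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take a rigid system from Proposition \ref{prop:existence}, and balance it by Proposition \ref{prop:balanced}. For the four types, the short strategies lie in the four scenarios of the theorem, after adding any deleted outcomes as in Remark \ref{rem:padding}. We have $s\leq4$, $m_i\leq6$ and $g\geq1/6$, so all the implicit constants are absolute. Now apply Theorem \ref{thm:general} with $\Lambda\lesssim d^3$.
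\end{proof}

The converse direction uses the usual reduction to qubits (see \cite{Mas}).

\begin{prop}\label{prop:jordan}
If $\Phi_d$ can be self-tested in a scenario where Alice has only two binary measurements, then $d\leq2$.
\end{prop}

\begin{proof}
Dilate Alice's ideal measurements to projective ones. By Jordan's lemma, her space is an orthogonal sum of invariant subspaces of dimension at most $2$. The correlation is therefore a finite convex combination of correlations of strategies of Schmidt rank at most $2$.

Keep the first strategy in this combination, and replace each of the others by $N$ copies with equal shares of its weight. The weighted direct sum of all these strategies has the same correlation. For large $N$, its largest Schmidt coefficient has multiplicity at most $2$. On the other hand, every nonzero Schmidt coefficient of $\Phi_d\otimes\kappa$ has multiplicity divisible by $d$.
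\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
If $(n,m)\neq(2,2)$, then the $(n,m)$-scenario contains one of the first two scenarios of Theorem \ref{thm:small}. Apply that theorem and Remark \ref{rem:padding} with $\eta=0$. The remaining case is Proposition \ref{prop:jordan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}(1)]
Take $s=n$, $Q_{i1}=Q_i$ and $Q_{i2}=1-Q_i$. Then $g=1$ and $E_Q=\sum_i(Q_i-r_i/d)=0$. By Corollary \ref{cor:intertwine} and irreducibility, $\Hom(Q,Q)=\C$. The hypothesis on the ranks says that $\chi(Q,Q)=1$. So $Q$ is rigid, and the estimate follows from Theorem \ref{thm:general} and Proposition \ref{prop:gap}.

It remains to check the hypotheses for $S_{n,k}$. By uniqueness, its tuple is unitarily equivalent to each of its permutations. In particular, all the ranks equal $b_k/n$. They are neither $0$ nor $d_k$, because the tuple is irreducible and $d_k>1$. The substitution \eqref{eq:recursion} has determinant $1$, so $\gcd(b_k,d_k)=1$. It also preserves the form $d^2-bd+b^2/n$. Hence
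\begin{equation}\label{eq:pell}
d_k^2-b_kd_k+b_k^2/n=1,
\end{equation}
which is the remaining hypothesis.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Neighbouring slopes and the noise threshold}
For $n\geq5$, the fractions $b_k/d_k$ converge to the quadratic irrational $(n-\sqrt{n^2-4n})/2$. Neighbouring fractions are at distance of order $d_k^{-2}$. This accounts for the exponent $4$ in Theorem \ref{thm:noise}.

\begin{proof}[Proof of Theorem \ref{thm:noise}(2)]
Put $c=n-2\geq3$ and $v_k=(b_k,d_k)$. The substitution \eqref{eq:recursion} has trace $c$, so $v_{k+1}=cv_k-v_{k-1}$. Together with $d_0=1$ and $d_1=n-1$, this gives
\begin{equation}\label{eq:neighbours}
2d_{k-1}\leq d_k\leq(n-1)d_{k-1},\qquad cv_{k-1}+v_{k+2}=(c^2-1)v_k.
\end{equation}
By \eqref{eq:recursion} and \eqref{eq:pell}, the numbers $\alpha_k=b_k/d_k$ satisfy
$$\alpha_{k+1}-\alpha_k=\frac n{d_kd_{k+1}}.$$

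By permutation symmetry, the correlation of $S_{n,k}$ is determined by
$$p(1,1|i,i)=\frac{\alpha_k}n,\qquad p(1,1|i,j)=\frac{\alpha_k(\alpha_k-1)}{n(n-1)}\quad(i\neq j),$$
and by its marginals, which equal $\alpha_k/n$. So its entries are fixed polynomials of degree at most $2$ in $\alpha_k$.

Put $D=(c^2-1)d_k$. Let $S$ be the direct sum of $S_{n,k-1}$ and $S_{n,k+2}$ with probabilities $cd_{k-1}/D$ and $d_{k+2}/D$. By \eqref{eq:neighbours}, these add up to $1$, and the corresponding mean of $\alpha_{k-1}$ and $\alpha_{k+2}$ is $\alpha_k$. The distance between the correlations of $S$ and $S_{n,k}$ is thus bounded by a constant times the variance. The variance is at most $(\alpha_{k+2}-\alpha_{k-1})^2=O(d_k^{-4})$.

The state of $S$ has $d_{k-1}$ Schmidt coefficients equal to $\sqrt{c/D}$, followed by $d_{k+2}$ equal to $\sqrt{1/D}$. The largest $d_k\geq2d_{k-1}$ Schmidt coefficients of a vector $\Phi_{d_k}\otimes\kappa$ are all equal. By Mirsky's inequality \cite{Mir}, the distance between two bipartite vectors is at least the $\ell^2$-distance between their decreasing sequences of Schmidt coefficients. Hence, for any local isometries and any $\kappa$, the squared error in the state is at least
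$$\frac{d_{k-1}(\sqrt c-1)^2}{2D}\geq\frac{(\sqrt c-1)^2}{2(c^2-1)(n-1)}>0.\qedhere$$
\end{proof}

We do not claim that the exponents in Theorem \ref{thm:small} are optimal, nor that $d^{-4}$ is the true threshold when $n=4$.

\subsection{Scenarios with unequal numbers of outcomes}
Theorem \ref{thm:classification} is a complete answer when the two parties have the same number of measurements and all measurements have the same number of outcomes. Some other small scenarios are covered neither by Theorem \ref{thm:small} nor by Proposition \ref{prop:jordan}. For example, the short strategies in the scenario $(2,3;\,2,3)$ come from stars of Dynkin type, whose rigid systems have bounded dimension. This leads to the following question.

\textbf{Question}: Can $\Phi_d$ be self-tested for every $d$ when each party has one binary and one ternary measurement?

\end{document}
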